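\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\ret}{\operatorname{Ret}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}

\title{The number of irretractable square-free solutions of the
Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The family of irretractable square-free involutive solutions of the
Yang-Baxter equation found by Bachiller, Ced\'o, Jespers and
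Okni\'nski is extended to a family with $2^{n^2/8-O(n\log n)}$
non-isomorphic members of cardinality $n$. The constant $1/8$ is
shown to be optimal: there are only $2^{n^2/8+o(n^2)}$ irretractable
solutions of cardinality $n$, square-free or not. More generally, the
number of solutions of cardinality $n$ whose retraction has any
prescribed cardinality is determined up to a factor $2^{o(n^2)}$. It
is also proved that a finite square-free strong twisted union of
solutions of multipermutation levels at most $m_1,\dots,m_k$ can be
irretractable if and only if $\sum_i\min(m_i,2)\geq 4$. In particular,
all the pieces can be trivial.
\end{abstract}

\section{Introduction}

A set-theoretic solution of the Yang-Baxter equation is a set $X$
together with a bijection $r$ of $X\times X$ satisfying
$$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$$
on $X^3$. This paper concerns finite involutive non-degenerate
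solutions. A basic tool in their study is the retraction $\ret(X)$ of
Etingof, Schedler and Soloviev \cite{ESS}. Repeated retraction leads
either to a single point, in which case $X$ is a multipermutation
solution, or to an irretractable solution with more than one element.

Gateva-Ivanova conjectured that the second possibility does not occur
for square-free solutions \cite[Strong Conjecture 2.28(I)]{GI}.
Vendramin \cite{Ven} found a counterexample with eight elements.
Bachiller, Ced\'o, Jespers and Okni\'nski \cite[Theorem~3.3]{BCJO}
placed it in an infinite family of irretractable square-free solutions
which are strong twisted unions of solutions of multipermutation level
two, thereby answering a question of Gateva-Ivanova and Cameron
\cite{GIC}. Their family has $2^{O(n)}$ members of cardinality $n$.
Castelli, Catino and Pinto generalized the construction in \cite{CCP1}
and gave further examples, some with nine elements, in \cite{CCP2}.
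Akg\"un, Mereb and Vendramin \cite{AMV} enumerated by computer the
irretractable solutions with at most ten elements, and the square-free
ones with eleven. Vendramin's list \cite{Ven2} asks both for
essentially new counterexamples and for asymptotic estimates of the
number of solutions. For multipermutation level two, Jedli\v cka,
Pilitowska and Zamojska-Dzienio \cite{JPZ} obtained the estimate
$2^{n^2/4+o(n^2)}$. We know of no earlier estimate for irretractable
solutions.

In this paper we enlarge the family of \cite{BCJO} and prove that the
result is optimal in two respects. The first is its size. The new
family contains irretractable square-free solutions of every
cardinality $n\geq 8$, and it contains $2^{n^2/8-O(n\log n)}$ of them,
even if one asks for a strong twisted union of just two solutions of
level at most two. Our main result is the matching upper bound: the
number of all irretractable solutions of cardinality $n$ is
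$$2^{n^2/8+o(n^2)}.$$
This is the case $m=n$ of Theorem~\ref{main}, which says that there
are $2^{\xi(m/n)n^2+o(n^2)}$ solutions with $|X|=n$ and
$|\ret(X)|=m$, where
\begin{equation}\label{xi}
\xi(\alpha)=\left\{\begin{array}{ll}
\frac13\,\alpha\log 3&\mbox{ if }0\leq\alpha\leq 1/3,\\[2pt]
\alpha\left(\log\frac32-\alpha\log\frac98\right)
&\mbox{ if }1/3\leq\alpha\leq 1/2,\\[2pt]
\alpha(1-\alpha)&\mbox{ if }1/2\leq\alpha\leq 2/3,\\[2pt]
\frac18(2-\alpha)^2&\mbox{ if }2/3\leq\alpha\leq 1.
\end{array}\right.
\end{equation}
All logarithms are to the base $2$. The same estimate holds for
square-free solutions. The second respect is the level of the pieces.
We show that a square-free strong twisted union of four trivial
solutions can be irretractable, and we find all the bounds on the
levels of the pieces that are compatible with irretractability
(Theorem~\ref{levels}).

The general plan of the upper bound is to record a negligible amount
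of information and then count the structures consistent with it. It
follows the work of Ashford and Riordan \cite{AR} on racks, which
sharpened that of Blackburn \cite{Bl}. Our reduction to orbits of
bounded size is modelled on the corresponding reduction for subgroups
of symmetric groups, due to Schlage-Puchta and Tracey (see \cite{Tr}).
Irretractability enters through an inequality for abelian groups of
automorphisms, proved in a local form in Lemma~\ref{key}. This
inequality is responsible for the constant $1/8$.

\section{Preliminary results}\label{prelim}

We first fix the terminology. Write
$r(x,y)=(\sigma_x(y),\gamma_y(x))$. The solution $(X,r)$ is involutive
if $r^2=\id$, and non-degenerate if all $\sigma_x$ and $\gamma_x$ are
bijective.
\bigskip

\noindent{\bf Convention.} From now on, a solution is a finite
non-empty involutive non-degenerate set-theoretic solution of the
Yang-Baxter equation.
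\bigskip

Put $L_x=\sigma_x^{-1}$ and $x\cdot y=L_x(y)$. By a theorem of Rump
\cite{Rump}, this identifies the solutions on a finite set $X$ with
the binary operations on $X$ for which every $L_x$ is bijective and
\begin{equation}\label{cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z),
\quad\mbox{that is,}\quad L_{x\cdot y}L_x=L_{y\cdot x}L_y.
\end{equation}
We use this description throughout. A solution is square-free if
$x\cdot x=x$ for all $x$, and trivial if every $L_x$ is the identity.
The relation $x\sim y$ defined by $L_x=L_y$ is a congruence, and
$\ret(X)=X/{\sim}$. The solution is irretractable if $\sim$ is
equality. It is a multipermutation solution of level at most $m$ if
$|\ret^m(X)|=1$. Homomorphic images of multipermutation solutions are
multipermutation solutions \cite[Lemma~4]{CJO2}.

The permutation group $\G(X)=\langle L_x\mid x\in X\rangle$ is
solvable \cite{ESS}. The words \emph{orbit} and \emph{invariant} refer
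to $\G(X)$ unless another group is named. The structure group $G(X)$
can be identified with the free abelian group $\Z^X$, endowed with the
product $gh=g+\lambda_g(h)$. Here $\lambda\colon G(X)\to\G(X)$ is a
homomorphism with $\lambda_x=\sigma_x$ for $x\in X$, and $\G(X)$ acts
on $\Z^X$ by permuting the basis (see \cite{ESS} or
\cite[Section~2]{BCJO}).

Our first lemma uses two known theorems. If $\G(X)$ is transitive and
$|X|$ is a square-free integer, then $X$ is a multipermutation
solution \cite{CO}. If $\G(X)$ is primitive and $|X|>1$, then $|X|$ is
prime \cite{CJOprim}.

\begin{lemma}\label{small}
Let $X$ be a solution with $2\leq|X|\leq6$ that has a transitive
abelian group $A$ of automorphisms. Then $X$ is not irretractable.
\end{lemma}
\begin{proof}
We have $L_{a(x)}=aL_xa^{-1}$ for $a\in A$. So it is enough to find a
non-identity element of $A$ that centralizes $\G=\G(X)$. As $A$
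normalizes $\G$, all orbits have the same size $l$. The case $l=1$ is
clear, and the case $l=|X|\neq4$ is covered by \cite{CO}.

Let $|X|=4$. If $3$ divided $|\G|$, then $\G$ would be $2$-transitive,
contrary to \cite{CJOprim}. Thus $\G A$ is a $2$-group. Its centre is
non-trivial and lies in $A$, because $A$ is its own centralizer in
$\sym(X)$.

There remains the case $|X|=6$, $l\in\{2,3\}$. If $l=2$, the
involution of $A$ interchanges the two points of each orbit, so it
centralizes $\G$. If $l=3$, identify each orbit with $\Z/(3)$ so that
an element $a\in A$ of order $3$ acts by adding $1$. Since $a$ is an
automorphism, an orbit $P$ acts on an orbit $Q$ either by
$x\cdot z=z+e$ or by $x\cdot z=-x-z+e$, where $e$ depends only on $P$
and $Q$. In the second case
$(x\cdot y)\cdot(x\cdot z)=z+x-(x\cdot y)$ for $x,y\in P$, $z\in Q$.
Up to a constant, $x-(x\cdot y)$ is $x-y$ or $2x+y$. Neither is
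symmetric in $x$ and $y$, contrary to (\ref{cycle}). So only the first
case occurs, and $a$ centralizes $\G$.
\end{proof}

For $A\leq\sym(X)$ let $\kappa(A)$ be the number of $A$-orbits. The
next lemma shows in particular that $|A|^2\leq 2^{|X|-\kappa(A)}$ for
every abelian group of orbit-preserving automorphisms of an
irretractable solution.

\begin{lemma}\label{key}
Let $X$ be a solution with $|X|=n$ and $|\ret(X)|=m$. Let $A$ be an
abelian subgroup of $\sym(X)$ that preserves every orbit. Suppose
that, for every orbit $D$ on which $A$ acts non-trivially, there is an
invariant set $D^+\supseteq D$ such that
\begin{itemize}
\item[(a)] $a(y\cdot z)=a(y)\cdot a(z)$ for all $a\in A$, $y\in D$ and
$z\in D^+$;
\item[(b)] if $y,y'\in D$ lie in the same $A$-orbit and $L_y$,
$L_{y'}$ agree on $D^+$, then $y\sim y'$.
\end{itemize}
Then $2\log|A|\leq (n-\kappa(A))+(n-m)$.
\end{lemma}
\begin{proof}
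Let $\kappa^*(A)\geq m$ be the number of non-empty intersections of an
$A$-orbit with a $\sim$-class, and put $\mu=\kappa+\kappa^*$. We prove
$2\log|A|\leq 2n-\mu(A)$ by induction on $|A|$, the case $A=1$ being
clear. The hypotheses pass to subgroups, and neither $\kappa$ nor
$\kappa^*$ decreases on passing to a subgroup. It suffices to find a
proper subgroup $A'$ of $A\neq1$ with
\begin{equation}\label{gain}
\mu(A')-\mu(A)\geq2\log|A:A'|.
\end{equation}
Assume that there is none. Call an $A$-orbit with more than one point
a \emph{node}. For an $A$-orbit $c$, let $A_c$ be the common
stabilizer of its points, so that $|A:A_c|=|c|$. We shall use that
$2\log t\leq t-1$ for $t\geq7$, and hence, on checking
$t=2,\dots,6$, that
\begin{equation}\label{num}
2\log t\leq t-1+\log q\quad\mbox{whenever $q>1$ divides $t$.}
\end{equation}

\emph{Step 1. If $c$ is a node, then $|c|\leq6$, the group $A_c$ is
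transitive on every other $A$-orbit, and distinct points of $c$ are
not $\sim$-equivalent.}
Passing to $A_c$ splits $c$ into points, which contributes $|c|-1$ to
the increase of $\kappa$. This gives (\ref{gain}) if $|c|\geq7$.
Suppose that another $A$-orbit $d$ splits into $q>1$ parts. Then
$q=|A:A_cA_d|$ divides $|c|$, and $\kappa$ increases by a further
$q-1\geq\log q$, so (\ref{num}) gives (\ref{gain}). Finally, by (a)
and (b), the restriction of $\sim$ to $c$ is preserved by $A$. Its
classes therefore have a common size $q$ dividing $|c|$. If $q>1$,
then $\kappa^*$ increases by at least $q-1$, and (\ref{gain}) holds
again.

\emph{Step 2. Every node $c$ is closed under the operation.}
Let $D$ be the orbit containing $c$, and let $F$ be the set of fixed
points of $A$ in $D$. By Step~1, $c\cup F$ is the set of fixed points
of $A_c$ in $D$. By (a), both $F$ and $c\cup F$ are closed. Suppose
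that $y\cdot y'=w\in F$ with $y,y'\in c$. As $L_y$ permutes $c\cup F$,
there is $z\in F$ with $y\cdot z\in c$. The map $L_z$ permutes $c$ and
commutes there with the transitive abelian group $A$, so it agrees on
$c$ with some $a\in A$. Hence
$$(y\cdot z)\cdot w=(z\cdot y)\cdot(z\cdot y')=a(y\cdot y')=w.$$
Applying an element of $A$ that maps $y\cdot z$ to $y$, we get
$y\cdot w=w=y\cdot y'$. This is impossible, since $w\neq y'$.

\emph{Step 3. Triangles.}
Call a set $\{c,d,e\}$ of three nodes a \emph{triangle} if $A$ is not
transitive on $c\times d\times e$. In this case
$$|A:A_c\cap A_d\cap A_e|=|c|\,|d|\,|e|/q$$
for an integer $q>1$. By Step~1, $|A:A_c\cap A_d|=|c|\,|d|$. So
$A_c\cap A_d$ induces on $e$ a group of order $|e|/q$. In particular,
$q$ divides $|e|$ and, by symmetry, also $|c|$ and $|d|$.

Let $c\subseteq D$ be a node and $y\in c$. On $D^+$ the map $L_y$
commutes with $A_c$. By Steps 1 and 2, it permutes the $A$-orbits
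contained in $D^+\setminus c$. By (a), this permutation does not
depend on $y\in c$, and we write it as $d\mapsto c\cdot d$. If $d$ is
a node and $c\cdot d\neq d$, then $\{c,d,c\cdot d\}$ is a triangle,
because $A_c\cap A_d$ fixes $c\cdot d$ pointwise.

Such a $d$ exists for every node $c$. Indeed, by Lemma~\ref{small}
there are distinct $y,y'\in c$ such that $L_y$ and $L_{y'}$ agree on
$c$. By Step~1 and (b), $y\cdot z\neq y'\cdot z$ for some
$z\in D^+\setminus c$. Let $d$ be the $A$-orbit of $z$. As
$A=A_cA_d$, there is $a\in A_d$ with $a(y)=y'$, and then
$a(y\cdot z)=y'\cdot z\neq y\cdot z$. Thus $A_d$ acts non-trivially on
$c\cdot d$. It follows that $c\cdot d\neq d$ and $|d|=|c\cdot d|>1$.
For each node $c$ we choose one triangle
$\Delta(c)=\{c,d,c\cdot d\}$ of this form.

\emph{Step 4. The bipartite incidence graph of nodes and triangles is
a forest.}
Otherwise take a shortest cycle $c_1,\Delta_1,\dots,c_l,\Delta_l$,
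where $l\geq2$ and $\Delta_i=\{c_i,c_{i+1},e_i\}$, with indices
modulo $l$. The $2l$ nodes $c_i,e_i$ are distinct: a coincidence would
give a shorter cycle if $l>2$, and $\Delta_1=\Delta_2$ if $l=2$. Let
$A'$ be their pointwise stabilizer, and let $q_i$ be the integer
attached to $\Delta_i$ in Step~3. Then
$|A:A'|\leq\prod_i|c_i|\,|e_i|/q_i$. By (\ref{num}),
$$2\log|A:A'|\leq\sum_i\bigl((|c_i|-1)+(|e_i|-1)\bigr)
\leq\kappa(A')-\kappa(A),$$
and this gives (\ref{gain}).

\emph{Step 5. The contradiction.}
If there are $u$ nodes and $t$ triangles, Step~4 gives $3t<u+t$, that
is, $u>2t$. So some triangle $\{c,d,e\}$ equals each of $\Delta(c)$,
$\Delta(d)$ and $\Delta(e)$. Say $c\cdot d=e$. Then $c\cdot e\neq e$,
and the triangle $\{c,e,c\cdot e\}$ has two nodes in common with
$\{c,d,e\}$. By Step~4, $c\cdot e=d$. In the same way, each of the
three nodes interchanges the other two. Take $x\in c$ and $y\in d$.
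Then $x\cdot y$ and $y\cdot x$ lie in $e$, and Step~2 yields
$$(x\cdot y)\cdot(x\cdot y)\in e,\qquad
(y\cdot x)\cdot(y\cdot y)\in e\cdot d=c.$$
This contradicts (\ref{cycle}).
\end{proof}

We also need the following facts on finite solvable groups.
\begin{itemize}
\item[(S1)] A solvable permutation group of degree $t$ has order less
than $3^t$ \cite{Dix}. If it is primitive, its order is at most $t^4$
\cite{Pal,Wolf}.
\item[(S2)] The symmetric group of degree $t$ has at most $2^{17t}$
conjugacy classes of maximal solvable subgroups \cite{Pyb}.
\item[(S3)] Let $V$ be a module of dimension $a$ over $\F_p$ for a
subgroup of index $s$ in a finite solvable group. Every submodule of
the induced module is generated by at most $2as/\sqrt{\log 2s}$
elements. A bound of this form is due to Bryant, Kov\'acs and Robinson
\cite{BKR}. The constant follows from
\cite[Theorems 1.3 and 1.6]{Tr}.
\end{itemize}
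Put $w(t)=1/\sqrt{\log 2t}$ and
$\omega(t)=2tw(t)+12\int_1^tw(x)\,dx$ for $t\geq1$. Then $tw(t)$ is
increasing, $1\leq\omega(t)\leq14t$, and $\omega(t)/t\to0$ as
$t\to\infty$.

\begin{lemma}\label{gen}
Let $Q$ be a solvable permutation group on a finite set $Y$, with
$Q$-orbits $Y_1,\dots,Y_l$, and let $d=\sum_j\omega(|Y_j|)$.
\begin{itemize}
\item[(i)] If $Q$ is transitive, every generating set of $Q$ has a
subset with at most $4\log|Y|$ elements that generates a transitive
group.
\item[(ii)] The group $Q$ is generated by at most $d$ elements.
\item[(iii)] For every positive integer $J$, a $Q$-submodule $\Lambda$
of $\Z^Y$ of finite index $e$ is generated by at most
$(J+1)d+(\log e)/J$ elements.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $Q$ is transitive. Take a maximal chain of block
systems, with $1=s_0<s_1<\dots<s_h=|Y|$ blocks. Fix a block $\Delta$
of level $i-1$. Its stabilizer induces a primitive group $R_i$ on the
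blocks of level $i$ inside $\Delta$, and
$\log|R_i|\leq4\log(s_i/s_{i-1})$ by (S1).

$(i)$ Suppose that a subgroup is transitive on level $i-1$ but not on
level $i$. Adjoining a suitable generator decreases its number of
orbits on level $i$, and therefore enlarges the image in $R_i$ of its
stabilizer of $\Delta$. This can happen at most $\log|R_i|$ times. Now
sum over $i$.

$(ii)$ The group induced on level $i$ embeds in
$R_i\wr\sym(s_{i-1})$. A chief series of $R_i$ filters the base group
by $Q$-modules induced from the stabilizer of $\Delta$, and the
dimensions of the chief factors add up to at most $\log|R_i|$.
Intersecting with these filtrations, we see that every normal subgroup
of $Q$ has a $Q$-invariant series with abelian factors. By (S3), these
factors need altogether at most
$$\sum_i8s_{i-1}w(s_{i-1})\log(s_i/s_{i-1})
\leq12\int_1^{|Y|}w(x)\,dx\leq\omega(|Y|)$$
generators as $Q$-modules. For arbitrary $Q$, apply this to the group
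induced on $Y_j$ by the pointwise stabilizer of
$Y_1\cup\dots\cup Y_{j-1}$, for each $j$. We obtain a normal series of
$Q$ with abelian factors that need altogether at most $d$ module
generators. Their lifts generate $Q$, by induction down the series,
since each factor acts trivially on itself.

$(iii)$ Filtering by the $Y_j$ and using (S3), we see that every
submodule of $\F_p^Y$ is generated by at most $d$ elements. The same
holds for $e\Z^Y\subseteq\Lambda$, since $l\leq d$. So it suffices to
generate each primary component $W$ of $\Lambda/e\Z^Y$ by at most
$Jd+(\log e)/J$ elements. Here $W$ is a submodule of index $p^a$ in
$M=(\Z/(p^a))^Y$, where $p^a$ is the $p$-part of $e$. For
$0\leq j<a$, let $W_j$ be the image of $W\cap p^jM$ in
$p^jM/p^{j+1}M\cong\F_p^Y$. Then $W_0\subseteq W_1\subseteq\cdots$,
and the codimensions add up to $a\leq\log e$. The module $W$ is
generated by lifts of module generators of $W_j$ for $j<J$, together
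with lifts of bases of $W_j/W_{j-1}$ for $J\leq j<a$. If the latter
occur, their number is at most the codimension of $W_{J-1}$, which is
at most $a/J$.
\end{proof}

\section{The main construction}\label{constr}

This section contains the new family, together with the exact
condition on the levels of the pieces of an irretractable strong
twisted union.

Strong twisted unions come from \cite{GM} and \cite{GIC}. In a
square-free solution $\gamma_x=\sigma_x^{-1}$ for all $x$ (see
\cite[Remark~3.2]{BCJO}), and the definition takes the following form.
A square-free solution $X$ is a strong twisted union of
$X_1,\dots,X_k$, where $k\geq2$, if these are non-empty invariant sets
that partition $X$ and
\begin{equation}\label{strong}
(x\cdot z)\cdot y=z\cdot y\quad\mbox{for all $i$, all $x,y\in X_i$ and
all $z\notin X_i$.}
\end{equation}

Let $I$ be a finite non-empty set. For each $i\in I$, choose a finite
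non-empty set $A_i$, a finite additive abelian group $B_i$, an abelian
group $C_i\leq\sym(A_i)$, and a map $f_i\colon A_i\times A_i\to B_i$
such that
$$f_i(a,c)=f_i(c,a)=f_i(g(a),g(c))\quad
\mbox{for all $a,c\in A_i$ and $g\in C_i$.}$$
For $i\neq j$ choose an affine map $\varphi_{ij}\colon B_i\to C_j$,
that is, the product of a constant and a homomorphism. Let
$X_i=A_i\times B_i\times\{i\}$ and $X=\bigcup_{i\in I}X_i$, and define
$$(a,b,i)\cdot(c,d,j)=\left\{\begin{array}{ll}
(c,\,d+f_i(a,c),\,j)&\mbox{ if }i=j,\\
(\varphi_{ij}(b)(c),\,d,\,j)&\mbox{ if }i\neq j.
\end{array}\right.$$
The solutions $X(A,B,I)$ of \cite{BCJO} are obtained by taking
$A_i=C_i=A$, $B_i=B$, $f_i(a,c)=-\varphi_1(a-c)$ and
$\varphi_{ij}=-\varphi_2$. The idea of replacing $\varphi_1(a-c)$ by
an invariant function of $(a,c,i)$ appears in \cite[Theorem~2]{CCP1},
where the pieces have equal sizes and a single map links them. Here
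the pieces are unrelated, and the maps $\varphi_{ij}$ are independent
of one another.

\begin{theorem}\label{solution}
$X$ is a solution, and it has the following properties.
\begin{itemize}
\item[(i)] $X$ is square-free if and only if $f_i(a,a)=0$ for all $i$
and all $a\in A_i$.
\item[(ii)] $(a,b,i)\sim(c,d,i)$ if and only if $f_i(a,-)=f_i(c,-)$
and $\varphi_{ij}(b)=\varphi_{ij}(d)$ for all $j\neq i$. If
$(a,b,i)\sim(c,d,j)$ with $i\neq j$, then $f_i(a,-)=0$.
\item[(iii)] Each $X_i$ is invariant and has multipermutation level at
most two. If $X$ is square-free and $|I|>1$, then $X$ is a strong
twisted union of the $X_i$.
\end{itemize}
\end{theorem}
\begin{proof}
The left multiplications are bijective. For $x=(a,b,i)$, $y=(c,d,j)$
and $z=(e,g,k)$, the element $(x\cdot y)\cdot(x\cdot z)$ equals
$$\begin{array}{ll}
(e,\,g+f_k(a,e)+f_k(c,e),\,k)&\mbox{ if }i=j=k,\\
(\varphi_{ik}(d+f_i(a,c))\varphi_{ik}(b)(e),\,g,\,k)
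&\mbox{ if }i=j\neq k,\\
(\varphi_{ik}(b)(e),\,g+f_k(c,e),\,k)&\mbox{ if }i\neq j=k,\\
(\varphi_{jk}(d)(e),\,g+f_k(a,e),\,k)&\mbox{ if }j\neq i=k,\\
(\varphi_{jk}(d)\varphi_{ik}(b)(e),\,g,\,k)
&\mbox{ if $i,j,k$ are distinct.}
\end{array}$$
The third line uses the invariance of $f_k$. In the second line the
permutation applied to $e$ is
$\varphi_{ik}(0)\varphi_{ik}(b+d+f_i(a,c))$. Thus the result is
symmetric in $x$ and $y$, which proves (\ref{cycle}).

Statements $(i)$ and $(ii)$ are read off from the definition. The
restriction of $L_{(a,b,i)}$ to $X_i$ depends only on $a$ and
preserves the first coordinate. Hence $\ret(X_i)$ is trivial. If
$x\in X_i$ and $z\notin X_i$, then $x\cdot z$ and $z$ differ only in
the first coordinate, which does not affect their action on $X_i$.
This proves $(iii)$.
\end{proof}

We single out a special case. Call a finite simple graph
\emph{reduced} if the neighbourhoods of its vertices are non-empty and
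pairwise distinct. For $i\in I=\{1,2\}$, let $\Gamma_i$ be a reduced
graph with vertex set $A_i$ and with an automorphism $\tau_i$ of order
two. Let $B_i=\Z/(2)$ and $C_i=\langle\tau_i\rangle$, let $f_i$ be the
adjacency function of $\Gamma_i$, and let $\varphi_{ij}(b)=\tau_j^b$.
By Theorem~\ref{solution}, the resulting solution
$X(\Gamma_1,\Gamma_2)$ is irretractable and square-free, and it is a
strong twisted union of two solutions of level at most two.

\begin{remark}\label{refine}{\rm
Partition each $A_i$ into $\tau_i$-invariant subsets $A'$. Then
$X(\Gamma_1,\Gamma_2)$ is also a strong twisted union of the sets
$A'\times B_i\times\{i\}$. Indeed, for $x,z\in X_i$ the elements
$x\cdot z$ and $z$ differ only in the second coordinate, so they act
in the same way on $X_i$. These pieces have level at most two, and a
piece is trivial if $A'$ contains no edge.

One may also adjoin a point $\infty$ with $L_\infty=\id$ and
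$x\cdot\infty=\infty$ for all $x$, and put it in any one of the
pieces. This preserves (\ref{cycle}), (\ref{strong}) and the bounds on
the levels. It also preserves irretractability, since no other $L_x$
is the identity.}
\end{remark}

Let $K_t$ be the complete graph on $t$ vertices. Let $2K_t$ be the
disjoint union of two copies of $K_t$, with an automorphism of order
two that interchanges them. Both graphs are reduced if $t\geq2$.

\begin{corollary}\label{many}
For every $n\geq8$ there is an irretractable square-free solution of
cardinality $n$ which is a strong twisted union of two solutions of
level at most two. For large $n$ there are at least
$2^{n^2/8-O(n\log n)}$ pairwise non-isomorphic such solutions that
are, in addition, strong twisted unions of trivial solutions.
\end{corollary}
\begin{proof}
We adjoin $\infty$ whenever $n$ is odd. For the first statement take
$\Gamma_1=K_{\lfloor n/2\rfloor-2}$ and $\Gamma_2=K_2$, with
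transpositions $\tau_1,\tau_2$.

For the second, let $\Gamma$ be a reduced graph on a fixed set of
$t=\lfloor n/2\rfloor-8$ vertices. Take $\Gamma_2=2K_2$, and let
$\Gamma_1$ be the disjoint union of $2K_2$ and $\Gamma$, with $\tau_1$
fixing $\Gamma$ pointwise. No $\tau_i$-orbit contains an edge, so
Remark~\ref{refine} gives a decomposition into trivial pieces. A
random graph on $t$ vertices fails to be reduced with probability at
most $t^22^{1-t}$. Different graphs $\Gamma$ give different operations
on the same set. So, for large $n$, we obtain at least
$2^{\binom t2-1}/n!$ isomorphism classes.
\end{proof}

The range $n\geq8$ cannot be enlarged: by computer enumeration, there
is no irretractable square-free solution with $2\leq n\leq7$
\cite{Ven,AMV}.

Gateva-Ivanova and Cameron asked whether a square-free strong twisted
union of multipermutation solutions must be a multipermutation
solution \cite[Open Questions 6.13 (II)(4)]{GIC}. By \cite{BCJO}, this
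fails for pieces of level two. The next theorem locates the boundary.

\begin{theorem}\label{levels}
Let $k\geq2$ and let $m_1,\dots,m_k$ be positive integers. Consider
the square-free solutions that are strong twisted unions of solutions
$X_1,\dots,X_k$, with $X_i$ of multipermutation level at most $m_i$.
\begin{itemize}
\item[(i)] If $\sum_i\min(m_i,2)\geq4$, then one of them is
irretractable.
\item[(ii)] Otherwise, all of them are multipermutation solutions.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ If $k\geq4$, the $\tau_i$-orbits decompose $X(2K_{k-2},2K_2)$
into $k$ trivial pieces, by Remark~\ref{refine}. If $k=3$, some $m_i$
is at least $2$. Take $X(2K_2,2K_2)$ and split one of its two halves
into two trivial pieces. If $k=2$, both $m_i$ are at least $2$, and we
split neither half.

$(ii)$ A square-free solution of level at most one is trivial. So
either $k=2$ and one piece, say $X_1$, is trivial, or $k=3$ and all
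pieces are trivial. Identify two points of $X$ if they are
$\sim$-equivalent and lie in the same piece. This is a congruence. The
quotient is a strong twisted union of the same kind, and $\ret(X)$ is
a homomorphic image of it. By induction on $|X|$, we may assume that
$x\mapsto L_x$ is injective on each piece. We show that $X$ is then
trivial.

Let $k=2$. For $x\in X_2$ and $z\in X_1$, the elements $x\cdot z$ and
$z$ act trivially on $X_1$, and in the same way on $X_2$ by
(\ref{strong}). Hence $x\cdot z=z$. Therefore the multipermutation
solution $X_2$ is irretractable. So $|X_2|=1$, and $X$ is trivial.

Let $k=3$. For $i=1,2$ let $P_i$ be the group generated by the
restrictions to $X_3$ of the maps $L_x$, $x\in X_i$. If $g\in P_i$ and
$z\in X_3$, then $g(z)$ and $z$ act in the same way on $X_i$, by
(\ref{strong}). Hence $P_1\cap P_2=1$. For $x\in X_1$ and $y\in X_2$
we have
$$L_xL_y^{-1}=L_{x\cdot y}^{-1}L_{y\cdot x}.$$
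Factorizations in $P_2P_1$ are unique, so the action of $x\cdot y$ on
$X_3$ is determined by those of $x$ and $y$. Now let $z\in X_3$ and
$x'=z\cdot x$. By (\ref{strong}), $x$ and $x'$ act in the same way on
$X_3$. Hence so do $x\cdot y$ and $x'\cdot y$. These two elements act
as $y$ does on $X_1$, and trivially on $X_2$, so they are equal. As
$y\in X_2$ was arbitrary, $L_x=L_{x'}$, and thus $z\cdot x=x$. By
symmetry, every piece acts trivially on every other piece.
\end{proof}

\section{The number of irretractable solutions}\label{count}

We now turn to upper bounds. Let $X=\{1,\dots,n\}$. We count
operations on $X$. Their number differs from the number of isomorphism
classes by a factor of at most $n!=2^{O(n\log n)}$. The first
proposition shows that large orbits carry a negligible amount of
information.

\begin{proposition}\label{large}
For every $\varepsilon>0$ there is an integer $K$ with the following
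property. For all large $n$ there is a list of at most
$2^{\varepsilon n^2}$ pairs $(S,\tau)$, with $S\subseteq X$ and
$\tau\colon X^2\setminus S^2\to X$, such that every solution on $X$
extends $\tau$ for some listed pair in which $S$ is a union of orbits
of size at most $K$.
\end{proposition}
\begin{proof}
We may assume $\varepsilon<1$. It suffices to produce a list of length
$2^{O(\varepsilon)n^2}$, with an absolute implied constant. Choose
integers $1=N_0<N_1<\dots<N_l=K$, where
$l=\lceil\varepsilon^{-2}\rceil$, such that
$$\omega(t)\leq\varepsilon^2t\quad\mbox{and}\quad
5N_j\log^2t\leq\varepsilon^2t\qquad\mbox{for all }t>N_{j+1}.$$
Given a solution, there is $j<l$ such that the orbits with size in
$(N_j,N_{j+1}]$ contain at most $\varepsilon^2n$ points in all. Call
an orbit \emph{large} if its size exceeds $N_{j+1}$. By
Lemma~\ref{gen}$(i)$, for each large orbit $E$ there is
$T_E\subseteq X$ such that $|T_E|\leq4\log|E|$ and
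$\langle L_t\mid t\in T_E\rangle$ is transitive on $E$. Let $Y$ be the
union of the orbits that have size greater than $N_j$ or meet some
$T_E$, and put $S=X\setminus Y$. Let $Y_0$ be the part of $Y$ outside
the large orbits. Then $|Y_0|\leq2\varepsilon^2n$.

The group $\G(X)$ lies in a direct product $M$ of maximal solvable
subgroups of the symmetric groups on the orbits. By (S2), there are
$2^{O(n\log n)}$ choices for the orbits, $j$, the sets $T_E$ and the
group $M$. We fix them all. By (S1), $|M|\leq3^n$.

\emph{The products in $Y\times X$.} Since $Y$ is invariant,
$G_Y=\Z^Y$ is a subgroup of $G(X)$. Let $P$ and $Q$ be the groups that
it induces, through $\lambda$, on $X$ and on $Y$. Let $\Lambda$ and
$\Lambda'$ be the respective kernels. For $g\in\Lambda'$ and
$h\in G_Y$ we have $gh=g+h$ and $hgh^{-1}=\lambda_h(g)$. Thus
$\Lambda\subseteq\Lambda'$ are $Q$-submodules of $\Z^Y$ whose additive
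and multiplicative cosets coincide. Their indices $|P|$ and $|Q|$ are
at most $3^n$.

Every large orbit is a $Q$-orbit, so the number $d$ of Lemma~\ref{gen}
is at most $\varepsilon^2n+14|Y_0|\leq29\varepsilon^2n$. Apply that
lemma with $J=\lceil1/\varepsilon\rceil$. It gives a bound
$d'=O(\varepsilon)n$ for the number of generators of any submodule of
$\Z^Y$ of index at most $3^n$. Generators of $Q$ and module generators
of $\Lambda'$ yield generators of $G_Y$. Hence $P$ is generated by at
most $d+d'$ elements, and there are at most $3^{n(d+d')}$ choices for
$P\leq M$.

Given $P$, consider a composition series
$\Z^Y=\Lambda_0\supset\dots\supset\Lambda_h=\Lambda$ of
$\Z^Y/\Lambda$. Here $h\leq2n$, and each factor has order $p^a$ with
$p,a\leq n$. So there are $2^{O(n\log n)}$ possible sequences of
orders. Given $\Lambda_i$ and $p^a$, the simple module
$\Lambda_i/\Lambda_{i+1}$ is one of the at most $n$ composition
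factors of $\Lambda_i/p\Lambda_i$, and there are at most $p^{ad'}$
homomorphisms from $\Lambda_i$ to it. This leaves at most
$2^{O(n\log n)}3^{nd'}$ choices for $\Lambda$.

The map $\pi\colon P\to\Z^Y/\Lambda$, $\pi(\lambda_g)=g+\Lambda$, is
a bijective $1$-cocycle. It is determined by its values on generators
of $P$, so there are at most $3^{n(d+d')}$ choices for it. Since
$\sigma_y=\pi^{-1}(y+\Lambda)$ for $y\in Y$, there are
$2^{O(\varepsilon)n^2}$ possibilities for the products in $Y\times X$.

\emph{The products in $S\times Y$.} Each $L_x$ lies in $M$, so there
are at most $3^{n|Y_0|}$ possibilities for the products in
$S\times Y_0$. Treat the large orbits $E$ in order of non-increasing
size. Choose $e\in E$, and specify $x\cdot z$ for all $x\in S$ and
$z\in T_E\cup\{e\}$. If such a product is not yet known, then $z$ lies
in a large orbit not yet treated, so the product has at most $|E|$
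possible values. This gives at most
$2^{5n\log^2|E|}\leq2^{\varepsilon^2n|E|}$ possibilities. For
$t\in T_E$ and $x\in S$ we have
$$(t\cdot x)\cdot(t\cdot z)=(x\cdot t)\cdot(x\cdot z).$$
Here $x\cdot t$ is a known element of $Y$, and $t\cdot x$ runs through
$S$ as $x$ does. So the products in $S\times\{z\}$ determine those in
$S\times\{t\cdot z\}$. By the choice of $T_E$, all products in
$S\times E$ are determined. Multiplying the bounds completes the
proof.
\end{proof}

Recall the function $\xi$ defined in (\ref{xi}).

\begin{proposition}\label{bounded}
Let $K$ be a positive integer and $\varepsilon>0$. The following holds
for all large $n$, all $1\leq m\leq n$, all $S\subseteq X$ and all
$\tau\colon X^2\setminus S^2\to X$. There are at most
$2^{(\xi(m/n)+\varepsilon)n^2}$ solutions on $X$ that extend $\tau$,
satisfy $|\ret(X)|=m$, and have $S$ as a union of orbits of size at
most $K$.
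\end{proposition}
\begin{proof}
Put $R=X\setminus S$. The letters $C,D$ denote orbits contained in
$S$. If a group $N$ preserves $D$, we write $N^D$ for the group it
induces on $D$. Let $\delta>0$ be small in terms of $K$ and
$\varepsilon$. Implied constants may depend on $K$ and $\delta$.

\emph{Step 1. Auxiliary data.}
For each solution under consideration we make the following choices
once and for all. Given $D$, consider the pairs $y\not\sim y'$ in $D$
such that $L_y$ and $L_{y'}$ agree on $R$. For each of them choose
$z\in S$ with $y\cdot z\neq y'\cdot z$. Let $D^+$ be the union of $D$
and the orbits of these points $z$. Then $|D^+|\leq K^3$.

Put $u=\lfloor\delta^{-1}\log K!\rfloor$ and $b=(u+1)K$. By the greedy
algorithm, any $n^{O(1)}$ subsets of a finite set, each containing at
least a fixed positive proportion of it, can all be met by
$O(\log n)$ elements. We apply this both to $S$ and to the set of
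orbits in $S$. It gives an invariant set $T\subseteq S$ of size
$O(\log n)$ with the following two properties.
\begin{itemize}
\item[(T1)] For every invariant $W\subseteq S$ with $|W|\leq b$ and
every $\pi\in\sym(W)$, the set $\{x\in S\mid L_x|_W=\pi\}$ meets $T$
if it has at least $\delta n/b!$ elements.
\item[(T2)] If $x,x'\in S$, and $L_x$, $L_{x'}$ differ on $D^+$ for at
least $\delta n$ orbits $D$, then they differ on $T$.
\end{itemize}
Let $H=\langle L_t\mid t\in T\rangle$. Write $x\approx x'$ if $L_x$
and $L_{x'}$ agree on $T\cup R$. The group $H$ preserves $\approx$,
because
\begin{equation}\label{move}
L_{t\cdot x}=L_{x\cdot t}L_xL_t^{-1}\qquad(t\in T).
\end{equation}

Next we choose an invariant set $U\subseteq S$, whose pointwise
stabilizer in $H$ is denoted by $N$. Start with $U=\emptyset$. As long
as there is an orbit whose addition to $U$ makes $N^D$ smaller for at
least $\delta n$ orbits $D$, add it. Each addition lowers
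$\sum_D\log|N^D|\leq n\log K!$ by at least $\delta n$. So the final
set $U$ consists of at most $u$ orbits.

Consider the following conditions on an ordered pair $(C,D)$.
\begin{itemize}
\item[(G1)] The pointwise stabilizer of $C$ in $N$ induces $N^D$ on
$D$.
\item[(G2)] For each $x\in C$, the map $L_x$ agrees on $U\cup D$ with
an element of $H$.
\item[(G3)] If $x,x'\in C$ and $x\approx x'$, then $L_x$ and $L_{x'}$
agree on $D^+$.
\end{itemize}
By the choice of $U$, by (T1) and by (T2) respectively, they fail for
at most $\delta n^2$, $\delta n^2$ and $K^2\delta n^2$ pairs. Call
$(C,D)$ \emph{good} if $C\neq D$ and all three conditions hold for
both $(C,D)$ and $(D,C)$. Otherwise call it \emph{bad}. For large $n$
there are at most $(2K^2+5)\delta n^2$ bad pairs.

The \emph{record} of the solution consists of the partition into
orbits, the relation $\sim$, the sets $D^+$, $T$ and $U$, the set of
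bad pairs, and the following products: those with a factor in
$T\cup U$, those in the sets $D\times D^+$, and those in $C\times D$
for bad pairs $(C,D)$. A product in $S\times S$ has at most $K$
possible values once the orbits are known. If $\delta$ is small
enough, the bad pairs and their products can therefore be chosen in at
most $2^{\varepsilon n^2/2}$ ways. The rest of the record can be
chosen in $2^{O(n\log n)}$ ways. So it suffices to prove that the
number $\nu$ of solutions with a given record satisfies
$\log\nu\leq\xi(m/n)n^2$.

The record and $\tau$ determine $H$, $N$ and $\approx$. Call the
$N$-orbits in $S$ \emph{cells}, and let $k$ be their number. Let $Z$
be the direct product of the centres of the groups $N^D$, acting on
$X$ and fixing $R$ pointwise. The abelian group $Z$ commutes with $N$
and preserves each cell. Hence an element of $Z$ is determined by the
image of one point from each cell, and
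\begin{equation}\label{Z}
|Z|\leq\prod_{d}|d|,
\end{equation}
where $d$ runs through the cells.

\emph{Step 2. Comparing two solutions with the same record.}
Let $\cdot$ and $\circ$ be two such solutions, with left
multiplications $L_x$ and $L'_x$. For $x\in S$ put
$\theta_x=L_x^{-1}L'_x$, so that $x\circ y=x\cdot\theta_x(y)$. If
$t\in T$, then $x\circ t=x\cdot t\in T$, and the left multiplications
by elements of $T$ are the same in both solutions. So (\ref{move})
gives
\begin{equation}\label{conj}
\theta_{h(x)}=h\theta_xh^{-1}\qquad(h\in H).
\end{equation}

We claim that $\theta_x\in Z$. Let $x\in C$. The map $\theta_x$ is the
identity on $R\cup U$, and on $D$ if $(C,D)$ is bad. Suppose that
$(C,D)$ is good. By (G2) for both solutions, $\theta_x$ agrees on
$U\cup D$ with an element of $H$. This element fixes $U$ pointwise, so
$\theta_x|_D\in N^D$. By (\ref{conj}), $\theta_x$ commutes with the
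stabilizer of $x$ in $H$. Hence $\theta_x|_D$ centralizes $N^D$, by
(G1). This proves the claim.

By (\ref{conj}) it follows that $\theta_x$ depends only on the cell of
$x$. It also depends only on the $\sim$-class of $x$. Since $\circ$ is
determined by $\cdot$ and the maps $\theta_x$, we obtain from
(\ref{Z}) that
\begin{equation}\label{first}
\log\nu\leq\min(k,m)\sum_d\log|d|.
\end{equation}
In Steps 3 and 4 we prove a second bound:
\begin{equation}\label{second}
\log\nu\leq\tfrac12\,k(2n-m-k).
\end{equation}

\emph{Step 3. The products modulo $\approx$.}
For each cell $d$ fix a point $x_d\in d$, and let $v_d$ be the number
of $\approx$-classes that meet $d$. Put $v=\sum_dv_d$. The
\emph{refined record} specifies, in addition, the $\approx$-classes of
$x_c\circ x_d$ and $x_d\circ x_c$ for all cells $c\subseteq C$,
$d\subseteq D$ with $(C,D)$ good.

Keep $\cdot$ fixed and let $\circ$ vary. By Step~2, $x_c\circ x_d$
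lies in $L_{x_c}(d)$. By (G2), this set meets exactly $v_d$ classes.
Similarly, there are at most $v_c$ possibilities for the class of
$x_d\circ x_c$. Moreover, each of these two classes determines the
other, as one sees by restricting
$$L'_{x_c\circ x_d}L'_{x_c}=L'_{x_d\circ x_c}L'_{x_d}$$
to $T\cup R$. So the unordered pair $\{c,d\}$ contributes at most
$\min(v_c,v_d)\leq\sqrt{v_cv_d}$ possibilities. As
$v_d\leq2^{v_d-1}$, the number of refined records is at most
\begin{equation}\label{visible}
\prod_dv_d^{k/2}\leq2^{k(v-k)/2}.
\end{equation}

\emph{Step 4. Solutions with the same refined record.}
Now let $\cdot$ and $\circ$ have the same refined record. Put
$$Z_0=\{a\in Z\mid a(y)\approx y\mbox{ for all }y\in S\}.$$
The $\approx$-classes cut a cell $d$ into $v_d$ parts of equal size,
so
$$|Z_0|\leq\prod_d|d|/v_d\leq\prod_d2^{|d|-v_d}\leq2^{|S|-v}.$$
For cells $c,d$ in a good pair of orbits, the refined record and (G2)
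give $\theta_{x_c}(x_d)\approx x_d$. Since $N$ commutes with
$\theta_{x_c}$ and preserves $\approx$, the same holds with any point
of $d$ in place of $x_d$. Therefore $\theta_x\in Z_0$ for all
$x\in S$.

By (\ref{conj}), $\circ$ is determined by $\cdot$ and by one map
$\theta_x$ for each $H$-orbit in $S$. Put
$$\eta=\tfrac12\bigl((|S|-v)+(n-m)\bigr).$$
For an $H$-orbit that contains at least two cells there are at most
$|Z_0|\leq2^{2\eta}$ choices. We show that there are at most $2^\eta$
choices for an $H$-orbit which is a single cell $c\subseteq C$.

Let $A$ be the group of all $a\in Z_0$ that fix $D$ pointwise when
$(C,D)$ is bad, and satisfy
$$a(y\cdot z)=a(y)\cdot a(z)\qquad(y\in D,\ z\in D^+)$$
when $(C,D)$ is good. This group does not depend on $\circ$. Let
$x\in c$ and $\theta=\theta_x$. We claim that $\theta\in A$. Suppose
that $(C,D)$ is good, $y\in D$ and $z\in D^+$. The two operations
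agree on $D\times D^+$, and $\theta(y)\cdot x=y\cdot x$ by (G3) for
$(D,C)$. Hence
\begin{eqnarray*}
(x\circ y)\circ(x\circ z)&=&(x\cdot\theta(y))\cdot(x\cdot\theta(z))\\
&=&(\theta(y)\cdot x)\cdot(\theta(y)\cdot\theta(z))\\
&=&(y\cdot x)\cdot(\theta(y)\cdot\theta(z)).
\end{eqnarray*}
By (G2) for $(D,C)$, the element $y\circ x=y\cdot\theta_y(x)$ lies in
the $H$-orbit $c$ and satisfies $y\circ x\approx y\cdot x$. In
particular $\theta_{y\circ x}=\theta$. Using (G3) for $(C,D)$, we get
$$(y\circ x)\circ(y\circ z)=(y\circ x)\cdot\theta(y\cdot z)
=(y\cdot x)\cdot\theta(y\cdot z).$$
The two left-hand sides are equal by (\ref{cycle}). So
$\theta(y\cdot z)=\theta(y)\cdot\theta(z)$, as claimed.

The group $A$ satisfies condition (a) of Lemma~\ref{key} by
definition. Two points of the same $A$-orbit are $\approx$-equivalent,
so they act in the same way on $R$. Thus (b) holds by the choice of
$D^+$. Finally, $\kappa(A)\geq|R|+v$. The lemma gives
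$|A|\leq2^\eta$.

It follows that at most $2^{k\eta}$ solutions share a refined record.
Together with (\ref{visible}), this yields
$\log\nu\leq\frac12k(|S|-k+n-m)$, which implies (\ref{second}).

\emph{Step 5. Conclusion.}
Every positive integer $t$ satisfies
$$\log t\leq\tfrac t3\log3,\qquad
\log t\leq t\log\tfrac32-\log\tfrac98,\qquad\log t\leq t-1.$$
The last two inequalities follow from concavity, since they are
equalities for $t=2,3$ and for $t=1,2$ respectively.

If $m\leq n/3$, then (\ref{first}) and the first inequality give
$\log\nu\leq\frac13mn\log3$. If $n/3\leq m\leq n/2$, put
$j=\min(k,m)$. By (\ref{first}) and the second inequality,
$$\log\nu\leq j\left(n\log\tfrac32-j\log\tfrac98\right)
\leq m\left(n\log\tfrac32-m\log\tfrac98\right),$$
because the middle expression increases with $j$ on $[0,n]$.

Let $n/2\leq m\leq2n/3$. If $k\geq m$, then (\ref{first}) and the
third inequality give $\log\nu\leq m(n-k)\leq m(n-m)$. If $k\leq m$,
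then $k\leq m\leq(2n-m)/2$. So the right-hand side of (\ref{second})
is at most its value at $k=m$, which is again $m(n-m)$.

Finally, if $m\geq2n/3$, then (\ref{second}) gives
$\log\nu\leq(2n-m)^2/8$. In every case $\log\nu\leq\xi(m/n)n^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Uniformly for $1\leq m\leq n$, the number of isomorphism classes of
solutions $X$ with $|X|=n$ and $|\ret(X)|=m$ is
$$2^{\xi(m/n)n^2+o(n^2)}.$$
For large $n$, at least $2^{\xi(m/n)n^2-O(n\log n)}$ of these classes
consist of square-free solutions given by Theorem~\ref{solution}.
\end{theorem}
\begin{proof}
The upper bound follows from Propositions \ref{large} and
\ref{bounded}.

For the lower bound we use two kinds of pieces in the construction of
Section~\ref{constr}. In a \emph{plain} piece, $B_i=0$, the set $A_i$
is a disjoint union of cycles, and $C_i$ is the direct product of
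their rotation groups. (Solutions with plain pieces only are among
those studied in \cite{JPZ}.) In a \emph{twisted} piece,
$A_i=B_i=\Z/(2)$, $C_i=\sym(A_i)$ and $f_i(a,c)=a+c$. Choose the
pieces as follows.
\begin{itemize}
\item If $m\leq n/3$, take $m$ plain pieces that contain altogether
$\lfloor n/3\rfloor$ cycles of length $3$ and
$n-3\lfloor n/3\rfloor$ cycles of length $1$.
\item If $n/3<m\leq n/2$, take $3m-n$ cycles of length $2$ and $n-2m$
cycles of length $3$.
\item If $n/2<m\leq2n/3$, take $n-m$ cycles of length $2$ and $2m-n$
cycles of length $1$.
\item If $m>2n/3$, take $q=\lfloor(3m-2n)/4\rfloor$ twisted pieces,
$n-m$ cycles of length $2$ and $2m-n-4q$ cycles of length $1$.
\end{itemize}
In the last three cases each cycle is a separate plain piece. In every
case there are $n$ points, and the number of plain pieces plus the
number of points in twisted pieces is $m$. Also,
$\beta=\sum_j\log|C_j|\geq n/4-1$ for large $n$.

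Choose the affine maps $\varphi_{ij}$ independently and uniformly at
random. Each choice gives a square-free solution, and different
choices give different operations. The points of a plain piece are all
$\sim$-equivalent. By Theorem~\ref{solution}$(ii)$, two distinct
points of a twisted piece are equivalent with probability at most
$2^{1-\beta}$. If $i\neq j$, then $(a,b,i)\sim(c,d,j)$ requires
$\varphi_{ij}(b)=1$, $\varphi_{ji}(d)=1$, and
$\varphi_{il}(b)=\varphi_{jl}(d)$ for all $l\neq i,j$. This has
probability $2^{-\beta}$. So, for large $n$, at least half of the
choices give $|\ret(X)|=m$.

In the first three cases there are $2^{(m-1)\beta}$ choices, and
$m\beta=\xi(m/n)n^2+O(n)$. In the last case there are $|C_j|^2$ affine
maps $B_i\to C_j$ when the $i$-th piece is twisted. So the number of
choices is $2^{(m-2q)\beta+O(n)}$, where
$$m-2q=\tfrac12(2n-m)+O(1),\qquad
\beta=q+n-m=\tfrac14(2n-m)+O(1).$$
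Again the exponent is $\xi(m/n)n^2+O(n)$. Dividing by $n!$ finishes
the proof.
\end{proof}

Since $\xi(1)=1/8$, Theorem~\ref{main} and Corollary~\ref{many} give
the following.

\begin{corollary}\label{final}
Each of the following classes has $2^{n^2/8+o(n^2)}$ members of
cardinality $n$, up to isomorphism:
\begin{itemize}
\item[(i)] the irretractable solutions;
\item[(ii)] the irretractable square-free solutions;
\item[(iii)] the irretractable square-free solutions that are both
strong twisted unions of two solutions of multipermutation level at
most two and strong twisted unions of trivial solutions.
\end{itemize}
\end{corollary}

The constant $1/8$ is attained by two quite different parts of the
family. In Corollary~\ref{many} the freedom lies in one map $f_i$, and
almost all orbits have two elements. In the proof of
Theorem~\ref{main} it lies in the maps $\varphi_{ij}$, and almost all
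orbits have four elements. Our argument does not decide what a typical
irretractable solution looks like, nor whether the error term $o(n^2)$
can be replaced by $O(n\log n)$.

\end{document}
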